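# On Divisorial Contractions of Large Index from a Smooth Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Takagi's description of contractions of a divisor to a curve on a smooth fourfold to varieties and centres of any dimension. If the nontrivial fibres have dimension $d$ and the index is at least $d-1$, then the centre is smooth, the contraction is its blow-up, and the exceptional divisor is a projective or quadric bundle. Larger fibres do not occur when the centre has small dimension. Without the condition on the index, a smooth sevenfold can have a divisor contracted onto a nodal curve.

## 0. Introduction

Mori [M] showed that an extremal contraction of a smooth threefold which sends a divisor to a curve is the blow-up of a smooth curve. We ask how far this persists in higher dimension.

Let $f\colon X\to Y$ be the divisorial contraction of a $K_X$-negative extremal ray on a smooth complex projective $n$-fold, with exceptional divisor $E$. Put
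$$Z=f(E),\qquad m=\dim Z,\qquad d=n-1-m .$$
Let $Z_0\subset Z$ be the open set over which the fibres have dimension $d$. Note that $Z_0=Z$ if $m\le1$. The *index* $r$ is defined by $-K_X\equiv_f rL$, where $L$ is the ample generator of $\operatorname{Pic}X/f^*\operatorname{Pic}Y$. The *length* $l$ is the least anticanonical degree of a contracted rational curve. One has $r\le l\le d$. The following cases have been studied.

First, let $l=d$. If $Z_0=Z$, then $f$ is a smooth blow-up, by Ando [An], Andreatta–Wiśniewski [AW] and Andreatta–Occhetta [AO]. Without this assumption, Höring and Novelli [HN] describe $E$ up to birational modification.

Secondly, let $n=4$ and $m=1$. Takagi [T] showed that $Z$ is smooth, that $E$ is a $\mathbb P^2$-bundle or a quadric bundle over $Z$, and that $f$ is the blow-up of $Z$.

Thirdly, let $l=d-1$. Dewer [D] showed that over $Z_0$ the divisor $E$ is *birational* to a projective bundle or a quadric bundle. He obtains an isomorphism in the projective case when $d$ is even. He also shows that $E\cdot\Gamma\in\{-1,-2\}$ for a minimal curve $\Gamma$. Hence $r=d-1$, except possibly when $d$ is odd and $E\cdot\Gamma=-2$.

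We prove all three of Takagi's conclusions for arbitrary $n$ and $m$.

**Main Theorem.** *Assume $d\ge2$ and $r\ge d-1$. (The second condition always holds if $d=2$.) Then:*

1. *$Z_0$ is smooth.*
2. *Over $Z_0$, the divisor $E$ is a $\mathbb P^d$-bundle or a quadric bundle (Definition 1.9).*
3. *Over a neighbourhood of $Z_0$, the map $f$ is the blow-up of $Y$ along $Z_0$.*
4. *$Z_0=Z$ if the general fibre of $E\to Z$ is $\mathbb P^d$ and $m\le d$, or if it is a quadric and $m\le d-2$.*

Takagi's theorem is the case $(d,m)=(2,1)$. Part (4) is a birational analogue of the equidimensionality conjecture for scrolls [BS, 14.1.10].

Two examples at the end of the paper show the limits of the theorem. Part (4) fails for every $m\ge d+1$, so its bound is optimal for $\mathbb P^d$. For quadrics we leave $m=d-1$ and $m=d$ open. Part (1) fails without the condition on $r$, already for a contraction of a sevenfold to a curve.

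We borrow from [T] the idea of slicing down to a crepant contraction of a threefold. The preprint version of [T] then uses the smoothness of the centre of such a contraction, to which Brown and Wemyss recently gave a local counterexample [BW, Proposition 9.14]. Our proof uses neither that statement nor Takagi's theorem.

## 1. Notations and Preliminaries

**Notation 1.0.** In order to take hyperplane sections, we do not require $f$ to be extremal. We assume only the following.

> $(*)$ $f\colon X\to Y$ is a birational morphism from a smooth projective $n$-fold onto a normal projective variety, and its exceptional locus is a prime divisor $E$. There is an ample line bundle $L$ with $-K_X\equiv_f rL$ and $-E\equiv_f kL$, for integers $k\ge1$ and $r\ge d-1\ge1$.

Here $Z,Z_0,m,d$ are defined as above. By the base point free theorem, both equivalences are linear equivalences locally over $Y$. Thus $K_X=f^*K_Y+(r/k)E$, and $Y$ is terminal.

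We write $\mathcal O(t)$ for $L^t$ and its pull-backs. Let $G$ be a general fibre of $E\to Z$, and put $\delta=L^d\cdot G$. Let $H$ be the pull-back of a very ample divisor on $Y$. If $m\ge2$, then by Bertini's theorems a general member of $|H|$ satisfies $(*)$ with the same $d,r,k$.

We shall use the following known results.

**Theorem 1.1** ([AW, Theorem 5.1]). *If a fibre of $f$ has dimension at most $r+1$, then $f^*f_*L\to L$ is surjective along it.*

**Theorem 1.2** (Reid; see [KM, 5.30, 5.35]). *If a Gorenstein canonical threefold point is not the centre of a crepant divisor, then it is cDV. In particular it is smooth or a hypersurface double point.*

**Theorem 1.3** (Fujita [F]). *An ample line bundle $L$ of degree $\delta$ on an integral projective $d$-fold satisfies $h^0(L)\le d+\delta$. If equality holds and $\delta=1$ (resp. $2$), then $L$ embeds the variety as $\mathbb P^d$ (resp. as a quadric).*

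**Theorem 1.4** ([AK]). *Let $P\to S$ be a surjective morphism of projective varieties with geometrically integral generic fibre. After a generically finite base change $\tilde S\to S$ with $\tilde S$ smooth and projective, the main component of $P\times_S\tilde S$ has a normal projective modification which is flat over $\tilde S$ with reduced fibres.*

**Theorem 1.5.** (a) ([HM]) *The fibres of a resolution of a klt variety are rationally chain connected.*

(b) ([Ko, IV.2.6]) *Let $\mathcal H$ be a proper component of the space of rational curves on a smooth projective $n$-fold $X$. Let $\Gamma$ be a member and $x\in\operatorname{Locus}(\mathcal H)$. Then*
$$\dim\operatorname{Locus}(\mathcal H)+\dim\operatorname{Locus}(\mathcal H_x)\ge n-K_X\cdot\Gamma-1 .$$

**Theorem 1.6** ([dCM, Theorem 2.1.4]). *The groups $H^j(X,\mathbb Q)$ carry a finite increasing filtration, the perverse filtration, with graded pieces $H^j_i$. Cup product with $H$ preserves it, and cup product with $L$ raises it by at most $2$. For $a\ge0$ the maps*
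$$L^a\colon H^j_{-a}\to H^{j+2a}_{a},\qquad H^a\colon H^{n+i-a}_i\to H^{n+i+a}_i$$
*are isomorphisms.*

We now determine the numerical type of $f$.

**Proposition 1.7.** (a) *$R^if_*\mathcal O_X(t)=R^if_*\mathcal O_E(t)=0$ for $i>0$ and $t\ge-r$. Moreover $f_*\mathcal O_E=\mathcal O_Z$, and $f_*\mathcal O_E(t)=0$ for $t<0$.*

(b) *$(r,k,\delta)$ is $(d,1,1)$, $(d-1,2,1)$ or $(d-1,1,2)$.*

*Proof.* The last assertion of (a) holds because $E$ is integral and $d>0$. The others follow from relative Kawamata–Viehweg vanishing and the ideal sequence of $E$.

By (a), the Hilbert polynomial of $G$ vanishes at $-1,\dots,-(d-1)$ and equals $1$ at $0$. So it is
$$\frac{(t+1)\cdots(t+d-1)(\delta t+d)}{d!}.$$
Put $j=r+k\ge d$. Since $\omega_G=\mathcal O_G(-j)$, the value at $-j$ is $(-1)^d$. This says $\binom{j-1}{d-1}(\delta j-d)=d$, whose only solutions are $(j,\delta)=(d,2)$ and $(d+1,1)$. $\square$

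**Lemma 1.8.** *Assume $c\le m\le d$. Let $\sigma\neq0$ be an effective cycle of codimension $c$ in $X$, supported in a fibre of $f$. Then $L^{n-2c}\sigma$ is not a multiple of $L^{d-c}[G]$ in $H^{2n-2c}(X,\mathbb Q)$.*

*Proof.* Write $p(\xi)$ for the exact level of a class $\xi\in H^j(X,\mathbb Q)$ in the perverse filtration. By Theorem 1.6, $H^{s+1}\xi=0$ implies $p(\xi)\le j-n+s$.

Since $H^{m+1}E=0$, we get $p(E)\le m+2-n$. As $[G]$ is a multiple of $H^mE$,
$$p(L^{d-c}[G])\le m+2-n+2(d-c)=n-2c-m .$$

Since $H\sigma=0$, we have $p(\sigma)=2c-n-a$ for some $a\ge0$. Then $H^{2c-2a}_{p(\sigma)}\simeq H^{2c}_{p(\sigma)}\ne0$, so $a\le c$. If $a=c$, then $p(1)=c-n<0$, so the nonzero class $H^n$ has negative level. This is impossible, because $H^{2n}_i\simeq H^{2i}_i=0$ for $i<0$. Hence $a<c\le m$.

Finally $-p(\sigma)\ge n-2c$, so $L^{n-2c}$ is injective on $H^{2c}_{p(\sigma)}$. Therefore
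$$p(L^{n-2c}\sigma)=n-2c-a>n-2c-m.\qquad\square$$

**Definition 1.9.** A morphism $E\to S$ is a *quadric bundle* if it is flat and $E$ embeds over $S$ in the projectivization of a vector bundle, so that every fibre is a quadric hypersurface. The fibres may be singular, reducible or nonreduced.

## 2. Proof of the Main Theorem

### Proof of (1), (2) and (3)

Fix $z\in Z_0$. Let $(A,\mathfrak m)$ be the local ring of $Z$ at $z$, let $E_A=E\times_Z\operatorname{Spec}A$, and let $F$ be the scheme-theoretic closed fibre of $E_A$. Put
$$R=\bigoplus_{t\ge0}H^0(E_A,\mathcal O(t)),\qquad V=R_1/\mathfrak mR_1 .$$

Call a $(d+1)$-dimensional subspace $W\subset V$ *admissible* if it has no base point on $F$. By Theorem 1.1, the admissible subspaces form a nonempty open set in the Grassmannian. Choose one, and lift a basis of it to $l_0,\dots,l_d\in R_1$. These sections define a finite surjective morphism $\pi\colon E_A\to\mathbb P^d_A$. Let $B=A[l_0,\dots,l_d]$ be the polynomial ring.

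**Claim 1.** *There is an exact sequence of graded $B$-modules*
$$0\to B\to R\to M\otimes_AB(-1)\to0 .$$
*If $\delta=1$, then $M=0$. If $\delta=2$, then $A$ is Cohen–Macaulay and $M\simeq\omega_A$.*

*Proof.* Let $\mathcal G$ be the cokernel of the injection $\mathcal O\to\pi_*\mathcal O_{E_A}$. By Proposition 1.7(a), $R\Gamma(\mathcal G(-j))=0$ for $0\le j\le d-1$. Beilinson's resolution of the diagonal then gives $\mathcal G\simeq M\otimes_A\mathcal O(-1)$, where $M=H^0(\mathcal G(1))$. This yields the sequence, and also
$$R\Gamma(E_A,\mathcal O(-d))\simeq M[-d].$$

The dualizing sheaf of $E_A$ is $\mathcal O(-r-k)$. So Grothendieck duality gives
$$M[m]\simeq R\operatorname{Hom}_A\bigl(R\Gamma(E_A,\mathcal O(d-r-k)),\ \omega_A^\bullet\bigr).$$
If $\delta=1$, then $d-r-k=-1$ and the right side is zero. If $\delta=2$, then $d-r-k=0$ and the right side is $\omega_A^\bullet$. $\square$

In particular $R$ is generated by $R_1$ as an $A$-algebra. The next step follows [M, Corollary 3.4].

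**Claim 2.** *At $z$ we have $f_*\mathcal O_X(-tE)=I_Z^t$ for all $t\ge0$. Hence (3) holds.*

*Proof.* Let $I_t$ be the stalk of $f_*\mathcal O_X(-tE)$, so that $I_1=I_Z$. By Proposition 1.7(a), $\bigoplus I_t/I_{t+1}\simeq\bigoplus R_{kt}$, and this algebra is generated in degree one. So $I_t=I_1^t+I_{t'}$ for all $t'\ge t$.

Since $-E$ is $f$-ample, there is $t_0\ge1$ such that $I_{tt_0}=I_{t_0}^t\subset I_1^t$ for all $t$. Thus $I_t=I_1^t$. Locally $X=\operatorname{Proj}\bigoplus I_t$, which proves (3). $\square$

It follows that $I_Z\mathcal O_X=\mathcal O_X(-E)$ near $F$. Therefore *the ideal $\mathcal I$ of $F$ in $X$ is generated by functions pulled back from $Y$.* Put
$$\tau=\dim M/\mathfrak mM=\dim V-d-1 .$$

**Claim 3.** *If $\tau\le1$, then (1) and (2) hold near $z$.*

*Proof.* If $\delta=1$, then $E_A=\mathbb P^d_A$. If $\delta=2$, then $M\simeq A$, so $R=B[u]/(q)$ for a quadratic form $q$ which is monic in $u$. In both cases $E_A$ is flat over $A$, and the embedding in $\mathbb P(f_*\mathcal O_E(1))$ gives (2).

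Now $F$ is a local complete intersection. So $\mathcal I/\mathcal I^2$ is locally free of rank $m+1$ on $F$, with determinant $\omega_X\otimes\omega_F^{-1}=\mathcal O_F(k)$. It surjects onto the conormal sheaf of $F$ in $E$, which by flatness is $(\mathfrak m/\mathfrak m^2)\otimes\mathcal O_F$. Since $\mathcal I/\mathcal I^2$ is not trivial, $\dim\mathfrak m/\mathfrak m^2\le m$. $\square$

It remains to prove that $\tau=1$ when $\delta=2$. So let $(r,k,\delta)=(d-1,1,2)$.

**Claim 4.** *If there is an $A$-linear surjection $R_1\to A^2$, then $\tau=1$.*

*Proof.* Suppose $\tau\ge2$. We show that $F$ is a cone whose vertex contains a line, and that $\mathcal I$ has negative degree on this line.

Since $F\to\mathbb P^d$ is onto, $B/\mathfrak mB\to R/\mathfrak mR$ is injective. By Claim 1, $R/\mathfrak mR$ is then free over $B/\mathfrak mB$, with a basis $1,u_1,\dots,u_\tau$ where $u_i\in V$. So the ideal
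$$J=\ker(\operatorname{Sym}V\to R/\mathfrak mR)$$
of $F\subset\mathbb P^{d+\tau}$ is generated by the $\binom{\tau+1}2$ independent quadrics which express the $u_iu_j$ in this basis.

Let $K=\ker(S^2R_1\to R_2)$. Its image in $S^2V$ is $J_2$. By Claim 1, multiplication induces an isomorphism
$$(B_1\otimes_A R_1)/\langle l_i\otimes l_j-l_j\otimes l_i\rangle\ \simeq\ R_2 .$$
Hence the submodule $B_1R_1\subset S^2R_1$ maps isomorphically onto $R_2$, and $K\simeq S^2R_1/B_1R_1=S^2M$.

A linear form $R_1\to A$ induces a derivation $\partial\colon S^2R_1\to R_1$. Consider the composite
$$\phi\colon S^2M\simeq K\xrightarrow{\ \partial\ }R_1\to M .$$
Since $\operatorname{End}_A(\omega_A)=A$, there is a map $a\colon M\to A$ with $\phi(uv)=a(u)v=a(v)u$. If some $a(u)$ were a unit, then $u$ would generate $M$, contrary to $\tau\ge2$. So $\phi$ takes values in $\mathfrak mM$.

Reducing modulo $\mathfrak m$, we obtain $\partial J_2\subset W$. This holds for every admissible $W$, while $\partial$ and $J$ do not depend on $W$. The admissible subspaces have zero intersection, so $\partial J_2=0$.

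Apply this to both components of $R_1\to A^2$. We get $J_2\subset S^2V_0$, where $V_0$ is the kernel of $V\to\mathbb C^2$. Thus the line $\ell$ defined by $V_0$ lies in $F$. Moreover $J/V_0J=J_2\otimes\operatorname{Sym}(V/V_0)$, so the ideal sheaf $\mathcal J$ of $F$ in $\mathbb P^{d+\tau}$ satisfies
$$\mathcal J\otimes\mathcal O_\ell\simeq\mathcal O_\ell(-2)^{\oplus\binom{\tau+1}2}.$$

Let $\mathcal C$ be the conormal sheaf of the diagonal embedding $F\subset X\times\mathbb P^{d+\tau}$. Both projections of this product are smooth, so there are locally split exact sequences
$$0\to\mathcal J/\mathcal J^2\to\mathcal C\to\Omega_X|_F\to0,\qquad 0\to\mathcal I/\mathcal I^2\to\mathcal C\to\Omega_{\mathbb P^{d+\tau}}|_F\to0 .$$
Restricting them to $\ell$, we see that $\mathcal I\otimes\mathcal O_\ell$ is a vector bundle of degree
$$-\tau(\tau+1)-(d-1)+(d+\tau+1)=2-\tau^2<0 .$$
But it is generated by global sections, a contradiction. $\square$

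**Claim 5.** *If $m=1$, then there is a surjection $R_1\to A^2$.*

*Proof.* Replace $Y$ by an affine neighbourhood of $z$. It is Gorenstein, and $E$ has discrepancy $d-1$. Since $Z$ has codimension $d+1$, this forces $Y$ to be singular along $Z$.

Take general $w_1,\dots,w_{d-1}\in I_Z$. As functions they define a subscheme $Y'\subset Y$. As sections of $\mathcal O_X(-E)$ they define a smooth threefold $X'\subset X$, which meets $E$ in a surface and $F$ in a curve. The map $X'\to Y'$ is an isomorphism away from the curve $Z$. So $Y'$ is a complete intersection in $Y$, regular in codimension one, and hence normal and Gorenstein.

By adjunction $X'\to Y'$ is crepant. Its fibre over $z$ is a curve, so $z$ is a singular point of $Y'$ and is not the centre of a crepant divisor. By Theorem 1.2 it is a hypersurface double point.

Consequently $Y$ has embedding dimension exactly $4+(d-1)=n+1$ at $z$. So $Y$ is locally a hypersurface $g=0$ in a smooth variety with coordinates $w_1,\dots,w_{d-1},x_1,\dots,x_4$, and $g|_{w=0}$ has order two. Hence some $w_d:=\partial g/\partial x_j$ has linear part independent of $w_1,\dots,w_{d-1}$.

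Let $\tilde I$ be the ideal of $Z$ in this smooth variety. All first derivatives of $g$ lie in $\tilde I$, because $Y$ is singular along $Z$. In particular $w_1,\dots,w_d$ lie in $\tilde I$. Extend them to a new coordinate system. Then $\partial/\partial w_1$ and $\partial/\partial w_2$ define a surjection $\tilde I/\tilde I^2\to A^2$ which kills $g$. It factors through $I_Z/I_Z^2$, which is $R_1$ by Claim 2. $\square$

We can now finish. If $m=0$, then $A=\mathbb C$ and $\tau=1$. If $m=1$, apply Claims 4 and 5.

Let $m\ge2$. Cutting with $m-1$ general members of $|H|$ and using the case $m=1$, we find that $Z$ is regular in codimension one. By Claim 1, $A$ is Cohen–Macaulay, so it is normal. The trace therefore splits $\mathcal O\to\pi_*\mathcal O_{E_A}$, and $B_1\simeq A^{d+1}$ is a direct summand of $R_1$. Claim 4 gives $\tau=1$. This proves (1), (2) and (3). $\square$

### Proof of (4)

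We may assume $2\le m\le d+2-2\delta$.

The general fibre $G$ is normal. Indeed, if $\delta=2$, then $G$ is a divisor in $\mathbb P^{d+1}$ with normal bundle $\mathcal O(2)$. It is also a divisor with normal bundle $\mathcal O(-1)$ in the smooth intersection of $m$ general members of $|H|$. Both bundles restrict to $\mathcal Ext^1(\Omega_G,\mathcal O_G)$ on the singular scheme of $G$, so this scheme is finite.

As in [HN], we pass to the Chow variety. Let $Z'\subset Z\times\operatorname{Chow}(X)$ be the closure of the graph of $z\mapsto[f^{-1}(z)]$ over $Z_0$. We regard $Z_0$ as an open subset of $Z'$. For $b\in Z'$ let $Q_b$ be the support of the corresponding cycle. It lies in a fibre of $f$, and the cycle determines $b$. The set
$$P=\{(b,x): x\in Q_b\}\subset Z'\times X$$
is irreducible of dimension $n-1$, and its projection $\mu\colon P\to E$ is onto. Subscripts will denote restrictions of families.

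**Claim 6.** *There are a generically finite surjection $\tilde Z\to Z'$ from a smooth projective variety and a vector bundle $\mathcal V$ of rank $d+\delta$ on $\tilde Z$ with the following property. The normalized main component $\tilde P$ of $P\times_{Z'}\tilde Z$ equals $\mathbb P(\mathcal V)$ if $\delta=1$, and is a quadric bundle in $\mathbb P(\mathcal V)$ if $\delta=2$. The map $\tilde\mu\colon\tilde P\to X$ pulls $L$ back to the tautological bundle.*

*Proof.* Theorem 1.4 gives $\tilde Z$ and a modification $\hat P\to\tilde P$ such that $\hat P\to\tilde Z$ is flat with reduced fibres. For $b\in\tilde Z$ let $\hat P_b\to G_b\to\tilde P_b$ be the Stein factorization. Then $G_b$ is reduced, homeomorphic to $\tilde P_b$, of pure dimension $d$ and of degree $\delta$. By semicontinuity,
$$h^0(G_b,\mathcal O(1))=h^0(\hat P_b,\mathcal O(1))\ge d+\delta .$$
If $G_b$ is irreducible, it is $\mathbb P^d$ or a quadric by Theorem 1.3.

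Otherwise $\delta=2$ and $G_b=G_1\cup G_2$, with each $G_i$ of degree one. The intersection of $d-1$ general very ample divisors on $\tilde P$ is irreducible and has connected general fibre over $\tilde Z$. So all its fibres are connected, which gives $\dim G_1\cap G_2=d-1$.

Let $\mathcal N$ be the ideal of the scheme $G_1\cap G_2$ in $G_2$. Since $G_2$ has degree one, all nonzero sections of $\mathcal N(1)$ have the same divisor on the normalization of $G_2$. Hence $h^0(\mathcal N(1))\le1$. The sequence $0\to\mathcal N\to\mathcal O_{G_b}\to\mathcal O_{G_1}\to0$ and Theorem 1.3 now force $G_1\simeq\mathbb P^d$ and $h^0(\mathcal N(1))=1$. By symmetry, $G_b$ is a union of two copies of $\mathbb P^d$ along a hyperplane, so it is again a quadric.

Thus $h^0(\hat P_b,\mathcal O(t))$ is independent of $b$ for every $t\ge0$. By Grauert's theorem, the direct images of the $\mathcal O_{\hat P}(t)$ on $\tilde Z$ are locally free and commute with base change. The relative Proj of their sum is $\tilde P$, so $\tilde P$ is flat with fibres $G_b$. Take $\mathcal V$ to be the direct image for $t=1$. $\square$

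Call $(b_0,\Omega)$ a *bad pair* if $b_0\in Z'$, if $\Omega\subset Z'$ is a closed irreducible subvariety of dimension $\omega\ge1$, and if
$$\dim(Q_b\cap Q_{b_0})\ge d-\omega\qquad\text{for all }b\in\Omega .$$
Since $\omega\le m\le d$, these intersections are nonempty. So $\mu(P_\Omega)$ lies in one fibre of $f$.

**Claim 7.** *For a bad pair, $\dim\mu(P_\Omega)<d+\omega$.*

*Proof.* Put $c=n-d-\omega=m+1-\omega$. Then $c\le m$, and our bound on $m$ gives $d-\omega\ge c+2\delta-3$. Choose a subvariety $\tilde\Omega\subset\tilde Z$ of dimension $\omega$ mapping onto $\Omega$. For a $j$-dimensional subvariety $S\subset\tilde\Omega$ put
$$\gamma(S)=L^{d+j-c}\cdot[\tilde P_S]\in A_c(\tilde P)_{\mathbb Q}.$$
Call a $c$-cycle on $\tilde P$ *standard* if its image in $H_{2c}(X,\mathbb Q)$ is a multiple of $L^{d-c}[G]$. We prove by induction on $j$ that $\gamma(S)$ is standard. This is clear for $j=0$.

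Let $j\ge1$. Since the pair is bad, there is a subvariety $T\subset\tilde P_S$ which dominates $S$, with
$$\tilde\mu(T)\subset Q_{b_0},\qquad t:=\dim T\ge d-\omega+j\ge c+2\delta-2 .$$
By the projective bundle formula, in the Chow group of $\mathbb P(\mathcal V|_S)$ we have
$$[T]=a\,L^{d+\delta-1+j-t}[\mathbb P(\mathcal V|_S)]+\sum_i a_i\,L^{d+\delta-1+j_i-t}[\mathbb P(\mathcal V|_{S_i})].$$
Here the $S_i\subset S$ have dimensions $j_i<j$, and $a>0$ is the degree of the generic fibre of $T\to S$.

If $\delta=1$, intersect with $L^{t-c}$ to get
$$L^{t-c}[T]=a\gamma(S)+\sum a_i\gamma(S_i).$$
The left side maps to a $c$-cycle on $Q_{b_0}$, which is the image of a rational $c$-cycle on a fibre $\mathbb P^d$ of $\tilde P$. So the left side is standard.

If $\delta=2$, then $\tilde P$ is a Cartier divisor in $\mathbb P(\mathcal V)$ of class $2L+\lambda$, with $\lambda$ pulled back from $\tilde Z$. Intersect with this divisor and with $L^{t-1-c}$ to get
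$$L^{t-1-c}(2L+\lambda)[T]=a\gamma(S)+\sum a_i\gamma(S_i)\quad\text{in }A_c(\tilde P)_{\mathbb Q}.$$
Since $t-1-c\ge1$, the left side has the same image in $X$ as $L\cdot\xi$, for some rational $(c+1)$-cycle $\xi$ on a fibre $Q$ of $\tilde P$ lying over $b_0$. For the inclusion $\iota\colon Q\subset\mathbb P^{d+1}$ we have $2L\cdot\xi=\iota^*\iota_*\xi$, which is a multiple of $L^{d-c}[Q]$. So the left side is again standard.

In both cases the induction hypothesis shows that $\gamma(S)$ is standard. Now take $S=\tilde\Omega$. The effective cycle $\sigma=\tilde\mu_*[\tilde P_{\tilde\Omega}]$ has codimension $c$, and $L^{n-2c}\sigma$ is a multiple of $L^{d-c}[G]$. By Lemma 1.8, $\sigma=0$. $\square$

**Claim 8.** *There are no bad pairs.*

*Proof.* Take a bad pair with $\omega$ minimal. A $d$-dimensional set supports only finitely many effective $d$-cycles of degree $\delta$, so Claim 7 gives $\omega\ge2$.

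Let $P_1$ be a component of $P_\Omega$ of dimension $d+\omega$, and let $b_1\in\Omega$. By Claim 7, all nonempty fibres of $\mu|_{P_1}$ have positive dimension. The fibre of $P_1$ over $b_1$ has dimension $d$. Hence $P_1\cap\mu^{-1}(Q_{b_1})$ has a component of dimension at least $d+1$. Its image $\Omega_1\subset\Omega$ has dimension $\omega_1\ge1$, and
$$\dim(Q_b\cap Q_{b_1})\ge d+1-\omega_1\qquad\text{for all }b\in\Omega_1 .$$
If $\omega_1<\omega$, then $(b_1,\Omega_1)$ is a smaller bad pair. If $\omega_1=\omega$, then $b_1$ and any prime divisor of $\Omega_1$ form a smaller bad pair. $\square$

**Claim 9.** *Each $Q_{b_0}$ meets $Q_b$ for only finitely many $b$. In particular $\mu$ is finite.*

*Proof.* Otherwise some component $T$ of $\mu^{-1}(Q_{b_0})$ has an image $\Omega\subset Z'$ of positive dimension. Take $(b,x)\in T$ with $b\ne b_0$, lying on no other component. Choose an irreducible curve $C\subset Z'$ which passes through $b_0$ and meets $Z_0$. By Claim 6, $P_C$ has pure dimension $d+1$.

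Since $X$ is smooth, a component $T'$ of $P\times_XP_C$ through $((b,x),(b_0,x))$ has dimension at least
$$(n-1)+(d+1)-n=d .$$
If $T'$ dominated $C$, its two maps to $Z'$ would agree over $Z_0$, hence everywhere, contrary to $b\neq b_0$. So $T'$ lies over $b_0$ and embeds in $T$. Then $\dim T\ge d$, and $(b_0,\Omega)$ is a bad pair. This contradicts Claim 8. $\square$

We conclude with a standard argument on unsplit families of rational curves. Call an irreducible curve in $E$ *vertical* if it lies in some $Q_b$. We need the following consequence of Claim 9.

> $(\dagger)$ For any morphism $g\colon\Sigma\to E$ from a smooth projective surface, there is a nef divisor $D_\Sigma$ which has degree zero exactly on the irreducible curves whose image is a point or is vertical.

To construct $D_\Sigma$, lift $g$ to $P$ on a finite normal cover of $\Sigma$, pull back an ample divisor from $Z'$, and push it forward to $\Sigma$.

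Suppose that $f$ has a fibre of dimension greater than $d$. By Claim 9, the points joined to a given point by chains of vertical curves lie in countably many $Q_b$. These cannot cover the fibre. So by Theorem 1.5(a), $f$ contracts a nonvertical rational curve. Choose such a curve $\Gamma$ of minimal $L$-degree, and a component $\mathcal H$ of the space of rational curves on $X$ which contains it.

Apply $(\dagger)$ to one-parameter families in $\mathcal H$. It shows that all members of $\mathcal H$ are nonvertical, and that every limit cycle has a nonvertical component. By minimality, $\mathcal H$ is proper. Its members lie over $Z\setminus Z_0$, so $\dim\operatorname{Locus}(\mathcal H)\le n-2$. For $x$ in this locus, Theorem 1.5(b) gives
$$\dim\operatorname{Locus}(\mathcal H_x)\ge r+1\ge d\ge m .$$
The preimage of $\operatorname{Locus}(\mathcal H_x)$ in $P$ maps into a fibre of $Z'\to Z$, which has dimension at most $m-1$. Hence $\operatorname{Locus}(\mathcal H_x)$ contains a vertical curve.

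We thus obtain a $\mathbb P^1$-bundle $\Sigma$ over a smooth projective curve and a map $g\colon\Sigma\to E$ with three properties: the fibres map onto members of $\mathcal H$, a section $C_0$ maps to $x$, and some curve $C_1$ maps onto a vertical curve. Since $g^*L\cdot C_0=0<g^*L\cdot C_1$, the curves $C_0$ and $C_1$ span $N_1(\Sigma)$. So $D_\Sigma\equiv0$, although the members of $\mathcal H$ are nonvertical. This contradiction proves (4). $\square$

### Remarks and Examples

**(1) The singularities of $Y$.** If $k=1$, then $I_Z/I_Z^2$ is locally free of rank $d+\delta$ on $Z_0$, by Claims 1–3. So $Y$ has hypersurface singularities along $Z_0$ in the quadric case, and is smooth there if $r=d$. In particular, a divisorial contraction with $r=d\ge2$ and $n\le2d+1$ is the blow-up of a smooth subvariety in a smooth variety.

**(2) Larger fibres occur for every $m\ge d+1$.** (Compare the example in [D, §5].) Let $(k,\delta)$ be $(1,1)$, $(2,1)$ or $(1,2)$. Let $N=\mathbb P(\mathcal O\oplus\mathcal O(k))$ over $\mathbb P^{d+1}$. Denote its negative section by $N_0$, and the pull-back of the hyperplane class by $L$. The free class $H_1=kL+N_0$ contracts $N_0$ to a point. Let $H_2$ be the hyperplane class of $\mathbb P^m$, and put $\Pi=N_0\times\{0\}\subset N\times\mathbb P^m$.

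The sheaf $I_\Pi(\delta L+H_1+H_2)$ is globally generated. Let $X$ be the divisor of a general section. It is smooth away from $\Pi$. Along $\Pi$ its differential is a general section of a globally generated bundle of rank $m+1>\dim\Pi$, so $X$ is smooth there too.

The divisor $E=X\cap(N_0\times\mathbb P^m)$ is given by $\sum_{i=1}^m t_iq_i(x)=0$, with general forms $q_i$ of degree $\delta$, so it is irreducible. The class $H_1+H_2$ contracts it onto $\mathbb P^m$. This contraction is extremal by the Lefschetz theorem, and $r=d+2-k-\delta$ by adjunction. Its fibre over $0$ is $\Pi\simeq\mathbb P^{d+1}$. Thus (4) fails for all three types in Proposition 1.7(b).

**(3) A smooth sevenfold with a divisorial extremal contraction onto a nodal curve.**

*The local model.* Let $U\subset\mathbb C^{14}$ be the affine cone over the Lagrangian Grassmannian $LG(3,6)$. It has dimension $7$ and is smooth away from $0$. We use the classical coordinates $(s,a,b,t)$, where $a$ and $b$ are symmetric $3\times3$ matrices. Then $U$ is the closure of the set of multiples of the points $(1,a,a^\#,\det a)$, where $a^\#$ is the adjugate. It is invariant under $(s,a,b,t)\mapsto(t,b,a,s)$, and on it
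$$sb=a^\#,\qquad ta=b^\#,\qquad ab=st\cdot\mathrm{Id}.$$

Let $(\mathbb C^*)^2$ act on $U\times\mathbb C^2$ with the following weights, where $e_1,e_2$ are the coordinates of $\mathbb C^2$.

| $s$ | $a$ | $b$ | $t$ | $e_1$ | $e_2$ |
|---|---|---|---|---|---|
| $(2,-1)$ | $(1,0)$ | $(0,1)$ | $(-1,2)$ | $(1,-2)$ | $(-2,1)$ |

A monomial on $U$ of weight $(p,q)$ has $p+2q\ge0$ and $2p+q\ge0$. It becomes invariant after multiplication by $e_1^{(p+2q)/3}e_2^{(2p+q)/3}$, provided these exponents are integers. So the affine quotient is $Y_0=U/\mu_3$, where $\zeta\in\mu_3$ acts by $(s,\zeta a,\zeta^2b,t)$.

Let $X_0\to Y_0$ be the GIT quotient for the character $(1,1)$. A point is semistable exactly when both entries are nonzero in one of the pairs
$$(a,b),\quad(a,e_2),\quad(e_1,b),\quad(a,t),\quad(s,b),\quad(s,t).$$
By the equations of $U$, each of the last three conditions implies the first. The weights in each of the first three pairs form a basis of $\mathbb Z^2$. So the torus acts freely on the semistable locus. This locus avoids the vertex of $U$, and therefore $X_0$ is smooth.

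The divisors $E_i=\{e_i=0\}$ are irreducible, and $-E_1-E_2$ is relatively ample because $e_1e_2$ has weight $(-1,-1)$. The complement of $E_1\cup E_2$ maps isomorphically onto the complement of the nodal curve
$$\{a=b=0\}=\operatorname{Spec}\mathbb C[s,t]/(st)\subset Y_0 .$$
Over $s\ne0$, the map $X_0\to Y_0$ is the product of $\mathbb C^*$ with the blow-up of the singularity $\frac13(1,1,1,1,1,1)$. The same holds over $t\neq0$. So $E_1$ and $E_2$ map onto the two branches, and both have discrepancy $1$.

*Making the contraction extremal.* Consider
$$\bar U=\{(s,a,b,t)\in U,\ w^2=x^2+s^2+t^2\}\subset\mathbb P^{15},\qquad \bar Y=\bar U/\mu_3,$$
where $\mu_3$ fixes $x$ and $w$. The curve $\bar C=\{a=b=0\}\subset\bar Y$ consists of two smooth conics, which meet at the two points $p_\pm=\{s=t=0,\ w=\pm x\}$.

Near $p_\pm$ the variety $\bar Y$ is étale over $Y_0$. In the chart $s=1$, the variety $\bar U$ is given by $w^2=x^2+1+(\det a)^2$, and similarly in the chart $t=1$. So $\bar Y$ has transversal singularity $\frac13(1,1,1,1,1,1)$ along the rest of $\bar C$. Glue the pull-back of $X_0$ near $p_\pm$ to the blow-up of $\bar C$ elsewhere. This gives a projective morphism $\bar X\to\bar Y$, with $\bar X$ smooth along the exceptional divisor.

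The involution $(s,a,b,t,x,w)\mapsto(t,b,a,s,x,-w)$ acts on $\bar Y$. It lifts to $\bar X$, by exchanging $e_1$ and $e_2$. It exchanges the two conics and also the two points $p_\pm$, so it has no fixed point on $\bar C$. Divide $\bar X\to\bar Y$ by it, and resolve the singularities lying away from the image $C$ of $\bar C$.

We obtain $f\colon X\to Y$ with $X$ smooth and projective of dimension $7$. Its exceptional locus is a prime divisor $E$, the divisor $-E$ is $f$-ample, and $K_X=f^*K_Y+E$. The curve $C=f(E)$ is irreducible and has a node.

It remains to check that $f$ is extremal. On a small punctured Stein neighbourhood of $0\in U$ we have $H^1(\mathcal O)=0$, because $U$ is Cohen–Macaulay. We also have $H^2(\mathbb Z)=0$ there, by the Gysin sequence. So $U$ is analytically factorial at $0$. Away from the node, $Y$ has only quotient singularities. Hence $Y$ is $\mathbb Q$-factorial, and since $E$ is prime, $\rho(X/Y)=1$.

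In this example $d=5$, $r=1$ and $Z_0=Z=C$. So the condition on the index cannot be dropped from part (1) of the Main Theorem.

**Question.** Does (4) hold in the quadric case for all $m\le d$? Can an extremal contraction of a smooth fivefold or sixfold send a divisor onto a singular curve? By the Main Theorem, such a contraction would have $r\le n-4$.

## References

[AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[An] T. Ando, *On extremal rays of the higher dimensional varieties*, Invent. Math. 81 (1985).

[AO] M. Andreatta, G. Occhetta, *Special rays in the Mori cone of a projective variety*, Nagoya Math. J. 168 (2002).

[AW] M. Andreatta, J. A. Wiśniewski, *A note on nonvanishing and applications*, Duke Math. J. 72 (1993).

[BS] M. C. Beltrametti, A. J. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter, 1995.

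[BW] G. Brown, M. Wemyss, *The classification of smooth 3-fold flops*, arXiv:2610.31073.

[dCM] M. A. de Cataldo, L. Migliorini, *The Hodge theory of algebraic maps*, Ann. Sci. École Norm. Sup. 38 (2005).

[D] B. Dewer, *Divisorial Mori contractions of submaximal length*, arXiv:2411.17549.

[F] T. Fujita, *Classification Theories of Polarized Varieties*, Cambridge Univ. Press, 1990.

[HM] C. D. Hacon, J. McKernan, *On Shokurov's rational connectedness conjecture*, Duke Math. J. 138 (2007).

[HN] A. Höring, C. Novelli, *Mori contractions of maximal length*, Publ. RIMS 49 (2013).

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press, 1998.

[M] S. Mori, *Threefolds whose canonical bundles are not numerically effective*, Ann. of Math. 116 (1982).

[T] H. Takagi, *Classification of extremal contractions from smooth fourfolds of (3,1)-type*, Proc. Amer. Math. Soc. 127 (1999); preprint version alg-geom/9604013.
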